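\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The exact range of maximal regularity]{The exact range of maximal regularity for the porous medium equation on manifolds with conical singularities}
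\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Mellin-Sobolev spaces in which the porous medium equation on a conic manifold has maximal $L^q$-regularity for initial values that are bounded and bounded away from zero. All integrability exponents are allowed, the order may be as low as $-2$, and no lower bound on the weight is needed. In particular, the data may be discontinuous. The proof rests on a bound for the solution at each time by the $K$-functional of its initial value. Counterexamples show that the remaining conditions cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

For $m>0$ we consider the porous medium equation
\begin{align}
u_t-\Delta(u^m)&=f(u,t),\quad t\in(0,T],\label{e1}\\
u(0)&=u_0,\label{e2}
\end{align}
on a manifold with conical singularities. By this we mean a compact connected manifold $\B$ with boundary, of dimension $d\ge2$, whose interior $\B^\circ$ carries a metric of the form
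$$g=dx^2+x^2h(x)$$
in collar coordinates $(x,y)$. The metrics $h(x)$ on $\partial\B$ are smooth up to $x=0$, and the cone is called straight if they do not depend on $x$. To simplify the notation we take $\partial\B$ connected, so that there is a single tip $o$. If there are several, the constants are to be replaced by functions that are constant near each tip, and the constructions below are carried out at each tip separately.

Let $0=\lambda_0>\lambda_1>\dots$ be the distinct eigenvalues of the Laplacian of $h(0)$, and put
$$\mu_j=-\frac{d-2}2+\sqrt{\Big(\frac{d-2}2\Big)^2-\lambda_j}.$$
For $s,\gamma\in\R$ and $1<p,q<\infty$ we use the Mellin-Sobolev spaces of Section \ref{sMS} and write
$$X_0=\cH_p^{s,\gamma}(\B),\qquad X_1=\cH_p^{s+2,\gamma+2}(\B)+\C,\qquad X_{1/q,q}=(X_1,X_0)_{1/q,q}.$$
It is convenient to express the weight through
$$\beta=\gamma+2-\frac d2 .$$
Roughly, an element of $X_1$ is a constant plus a function that is $o(x^\beta)$. We always assume $\beta<2$, since otherwise $X_0$ contains no function with a positive lower bound.

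Roidos and Schrohe \cite[Theorem 1.1]{RS1} proved for straight cones that each strictly positive $u_0\in X_{1/q,q}$ gives rise to a short time solution
\begin{equation}\label{MR}
u\in L^q(0,T;X_1)\cap W^{1,q}(0,T;X_0),
\end{equation}
provided that
\begin{equation}\label{old}
\frac4q<\beta<\min\{\mu_1,2\},\qquad \frac dp+\frac2q<1,\qquad s>-1+\frac dp+\frac2q .
\end{equation}
Warped cones were treated by Schrohe and Seiler \cite{SS}. In \cite{RS2}, Roidos and Schrohe replaced $4/q$ by $2/q$ and obtained long time existence for $f=0$. In \cite{RS3} they added further asymptotics to the domain, keeping the largeness conditions on $p,q,s$. See Schrohe \cite{S} for a survey. For solutions with rough data in weaker senses we refer to Roidos and Shao \cite{RSh} and, on $\R^d$, to Auscher and Bechtel \cite{AB}.

Under \eqref{old} the initial values are $C^1$ in the interior and H\"older continuous at the tip. Some such restriction is inherent in the method. The theorem of Cl\'ement and Li \cite{CL}, like its extension to critical spaces \cite{PSW}, needs $u\mapsto u^{m-1}\Delta$ to be Lipschitz on an open subset of the trace space, and hence needs the trace norm to control the supremum norm. We show that the equation itself requires much less.

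Let $I\subset(0,\infty)$ be an open interval. We assume that $f:I\times[0,T]\to\R$ is smooth in the first variable and that $f$ and these derivatives are Lipschitz in $t$, locally uniformly on $I$. This covers the real forcing terms of \cite{RS1}. We fix $c_0\le c_1$ in $I$ and suppose that the solutions of $c'=f(c,t)$ starting at $c_0$ and $c_1$ stay in $I$ on $[0,T]$. This holds for small $T$, and for every $T<\infty$ if $f=0$. A \emph{bounded solution} is a function with values in a compact subset of $I$ that satisfies \eqref{e1} and \eqref{e2} in the sense of distributions on $\B^\circ$.

\begin{theorem}\label{A}
Let $1<p,q<\infty$ and $s,\gamma\in\R$, and suppose that
\begin{equation}\label{new}
\beta<\min\{\mu_1,2\}\qquad\text{and}\qquad\Big(s\ge-2\ \text{ or }\ \beta<\frac2q\Big).
\end{equation}
For each $u_0\in X_{1/q,q}$ with $c_0\le u_0\le c_1$, the problem \eqref{e1}, \eqref{e2} has a unique bounded solution on $[0,T]$. It satisfies \eqref{MR}, and
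$$\|u\|_{L^q(0,T;X_1)}+\|u\|_{W^{1,q}(0,T;X_0)}\le C\|u_0\|_{X_{1/q,q}},$$
where $C$ depends on $u_0$ only through $c_0$ and $c_1$. On this set of initial values the map $u_0\mapsto u$ is continuous for the above norms.
\end{theorem}

Under \eqref{old} the upper bound on $u_0$ is automatic. Outside that range the theorem admits, for instance, data with jumps across a hypersurface if $s+2-2/q<1/p$, and data whose limit at the tip depends on the direction if $\beta<2/q$. The range \eqref{new} cannot be enlarged.

\begin{theorem}\label{N}
Let the cone be straight, $f=0$, $m\neq1$ and $\beta<2$. If \eqref{new} fails, there is a $u_0\in X_{1/q,q}$ with $1/2\le u_0\le 2$ whose bounded solution does not satisfy \eqref{MR} for any $T>0$.
\end{theorem}

Neither of the two bounds on $u_0$ can be dropped from Theorem \ref{A}; see Proposition \ref{bounds}.

Beyond $\beta=\mu_1$ one has to enlarge the domain. Following \cite{RS3}, we pass to the unknown $u^m$ and to the space
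$$Y_1=\cH^{s+2,\gamma+2}_p(\B)\oplus\omega\cE_\beta .$$
Here $\omega$ is a cut-off function and $\cE_\beta$ is the space of bounded asymptotics terms described in Section \ref{sMS}. On a straight cone it is spanned by the functions $x^{\mu_j}e(y)$ with $\mu_j<\beta$ and $e$ an eigenfunction for $\lambda_j$.

\begin{theorem}\label{Bthm}
Let $1<p,q<\infty$, $s\ge0$ and $\beta\in(0,2)\setminus\{\mu_1,\mu_2,\dots\}$. If $c_0\le u_0\le c_1$ and $u_0^m\in(Y_1,X_0)_{1/q,q}$, then the bounded solution satisfies
$$u^m\in L^q(0,T;Y_1)\cap W^{1,q}(0,T;X_0).$$
The linear estimate and the continuous dependence of Theorem \ref{A} hold for $u_0^m\mapsto u^m$.
\end{theorem}

For $s\ge0$ and forcing terms as above, this removes all conditions on $p$, $q$ and $s$ from \cite[Theorem 1.4]{RS3} and makes the time of existence independent of the trace norm. That theorem also allows abstract forcing terms and, for large $p$ and $q$, some $s\in(-1,0)$; we do not treat these. For general $p$ and $q$, Theorem \ref{Bthm} is false for every $s<0$, see Remark \ref{rW}.

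Theorems \ref{A} and \ref{Bthm} follow from an estimate at a single time. Let $K$ be the $K$-functional of the couple $(X_0,X_1)$. For $s\ge-2$ and $0\neq\beta<\min\{\mu_1,2\}$ it reads
\begin{equation}\label{Kintro}
\|u(t)\|_{X_1}+\|u_t(t)\|_{X_0}\le C\big(1+t^{-1}K(t,u_0)\big),
\end{equation}
just as for a linear analytic semigroup. We prove it by smoothing $u_0$ at the scale $\sqrt t$ and comparing $u$ with an explicit approximate solution for the smoothed datum. Combining a tame estimate in a strong norm with a stability estimate in a weak norm is the scheme of nonlinear interpolation; see Tartar \cite{Ta} and Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}. The main point here is a pointwise stability estimate which sees the initial error only through a local $W^{-2,1}$-norm, and whose constants depend on $u_0$ only through $c_0$ and $c_1$.

Section \ref{sP} deals with bounded solutions and their time derivative near the tip, and Section \ref{sMS} with the function spaces. The stability estimate is proved in Section \ref{sS}, and the approximate solutions are built in Section \ref{sA}. Section \ref{sM} contains the proofs of Theorems \ref{A} and \ref{Bthm}, and Section \ref{sN} the counterexamples.

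\section{Preliminary Results on Bounded Solutions}\label{sP}

After multiplying $g$ by a large constant and rescaling time, we may assume that the collar contains $\{x\le16\}$. We extend $x$ smoothly to $\B$, with $x>16$ off this set, and fix $\omega$ with $\omega=1$ for $x\le8$ and $\omega=0$ for $x\ge15$. We write $B_\ell(z)$ for metric balls and $Q_\ell(t,z)=(t-\ell^2,t]\times B_\ell(z)$. In Sections \ref{sP}--\ref{sM}, constants implied by $\lesssim$ may depend on $g,m,f,T,c_0,c_1$, on the parameters of the spaces and on the number of derivatives taken, but not otherwise on $u_0$.

\subsection{Linear estimates}
Logarithmic cut-off functions at the tip have arbitrarily small Dirichlet energy. Hence $C_c^\infty(\B^\circ)$ is dense in $H^1(\B)$. By Caccioppoli's inequality, a bounded function whose Laplacian on $\B^\circ$ is bounded therefore lies in the domain of the Friedrichs extension. All resolvents refer to this extension. For $0<\alpha<1$ and small $x$ we have
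\begin{equation}\label{barrier}
\Delta x^\alpha\gtrsim x^{\alpha-2},\qquad \Delta(-\log x-x^\alpha)\le0 .
\end{equation}
Adding small multiples of the second function shows that the elliptic and parabolic maximum principles hold for bounded functions without any condition at the tip.

Balls of radius $\ell\le1$ have volume comparable to $\ell^d$ and satisfy the scale invariant Poincar\'e inequality; at the tip this follows by chaining dyadic annuli. We use two standard facts, in which $a$ lies between two positive constants.

\smallskip
(L1) There is an $\alpha\in(0,1)$ such that bounded weak solutions of $\zeta_t=\Div(a\nabla\zeta)+F$ in $Q_\ell=Q_\ell(t,z)$, with $\ell\le1$ and $a$ measurable, satisfy
$$\osc_{Q_{\eps\ell}}\zeta\lesssim\eps^\alpha\Big(\sup_{Q_\ell}|\zeta|+\ell^2\sup_{Q_\ell}|F|\Big),\qquad0<\eps<1 .$$
This follows from the parabolic Harnack inequality \cite{St}. To include $F$, subtract on each smaller cylinder $Q_{\ell'}$ a particular solution of size at most $\ell'^2\sup|F|$.

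\smallskip
(L2) Let a cylinder $Q_\ell(t,z)$, with $\ell$ at most a small multiple of $x(z)$, be rescaled to unit size. Suppose that there $\zeta_t=a\Delta\zeta+b\cdot\nabla\zeta+c\zeta+F$, where $a$ is H\"older continuous and $a,b,c$ are bounded together with all spatial derivatives. Then on a smaller cylinder
$$|\nabla^k\zeta|\lesssim\sup|\zeta|+\sum_{i\le k}\sup|\nabla^iF| .$$
This is obtained by differentiating in space and applying the interior $L^p$-estimates \cite{LSU}. The equation then also bounds $\nabla^{k-2}\zeta_t$.

\subsection{Existence and regularity for positive times}
Choose a compact interval in $I$ that contains the values of the two solutions of $c'=f(c,t)$ from the introduction. Let $\varphi:\R\to\R$ agree with $\lambda^m$ on this interval, with $\varphi'\gtrsim1$ and with bounded derivatives of all positive orders. Cut off $f$ outside the interval. We write
$$\psi=\varphi^{-1},\qquad w=\varphi(u).$$

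\begin{lemma}\label{exist}
For each measurable $u_0$ with $c_0\le u_0\le c_1$ there is a unique bounded solution. It belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$ and is H\"older continuous up to the tip for $t>0$. With $\ell=\min\{x,\sqrt t\}$,
\begin{equation}\label{reg}
\ell^k|\nabla^ku|+\ell^{k+1}|\nabla^{k-1}u_t|\lesssim(\ell/\sqrt t)^\alpha,\qquad k\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The Galerkin method gives an energy solution of the uniformly parabolic equation $u_t=\Div(\varphi'(u)\nabla u)+f(u,t)$. Testing with $(u-c(t))_\pm$ shows that it stays between the two solutions of $c'=f(c,t)$, so it solves \eqref{e1}. By (L1) its oscillation on a cylinder of size a small multiple of $\ell$ is $O((\ell/\sqrt t)^\alpha)$. Interior Schauder theory \cite{LSU} on this cylinder gives \eqref{reg}.

For uniqueness we use Ole\u{\i}nik's test function, cf.\ \cite[Chapter 5]{V}. Let $u,\tilde u$ be bounded solutions, $\xi=u-\tilde u$ and $Y=\int_0^t(u^m-\tilde u^m)$. Then $\xi-\Delta Y=\int_0^t(f(u,\cdot)-f(\tilde u,\cdot))$, so $Y(t)$ lies in the Friedrichs domain. Multiplication by $Y_t$ gives, for some $c>0$,
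$$c\|\xi\|_{L^2}^2+\frac d{dt}\|\nabla Y\|_{L^2}^2\lesssim\int_0^t\|\xi\|^2_{L^2}.$$
By Gronwall's lemma, $\xi=0$.
\end{proof}

Near the tip, \eqref{reg} allows $u_t$ to be unbounded. The next lemma excludes this, with a bound that is linear in the distance of $w$ from a harmonic function.

\begin{lemma}\label{tip}
Let $0<\ell\le1$ and $2\ell^2\le t_1\le T$, and let $H$ be bounded and harmonic on $\{0<x<\ell\}$. Put $M=\ell^2+\sup_{Q_\ell(t_1,o)}|w-H|$. Then
$$x^k\big(|\nabla^kw_t|+|\nabla^ku_t|+|\nabla^k\Delta w|\big)\lesssim\ell^{-2}M\quad\text{on }Q_{\ell/2}(t_1,o),\qquad k\ge0 .$$
If $f=0$, the term $\ell^2$ in $M$ can be omitted.
\end{lemma}

\begin{proof}
Rescale and translate time so that $\ell=t_1=1$. The forcing term, its derivatives in $u$ and their Lipschitz constants in $t$ are then $O(M)$. Since $(w-H)_t=\varphi'(u)(\Delta(w-H)+f)$, (L2) gives
\begin{equation}\label{crude}
|w_t|\lesssim Mx^{-2}\qquad\text{for }t\ge1/8,\ x\le3/4 .
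\end{equation}
For $0<\delta<1/8$ and $t\ge1/4$ let $\eta=(w(t)-w(t-\delta))/\delta$. It solves
\begin{equation}\label{eta}
(b\eta)_t=\Delta\eta+c\eta+F,\qquad b=\int_0^1\psi'\big(\tau w(t)+(1-\tau)w(t-\delta)\big)\,d\tau,
\end{equation}
where $|c|\lesssim1$, $|F|\lesssim M$ and, by \eqref{reg}, $|b_t|\lesssim x^{\alpha-2}$.

Put $\Theta=(t-1/4)^2\eta$, and let $N$ be the supremum of $|\Theta|$ over $[1/4,1]\times\{x\le\eps\}$. It is finite for fixed $\delta$. On this set \eqref{crude} yields
$$(t-1/4)|\eta|\le(N|\eta|)^{1/2}\lesssim(N+M)x^{-1}.$$
Therefore $|b\Theta_t-\Delta\Theta|\lesssim(N+M)x^{\alpha-2}$. For small $\eps$, \eqref{barrier}, \eqref{crude} and the maximum principle imply
$$|\Theta|\le C\eps^{-2}M+C(N+M)(\eps^\alpha-x^\alpha),$$
with $C$ independent of $\eps$ and $\delta$. Fixing $\eps$ with $C\eps^\alpha\le1/2$, we obtain $N\lesssim M$. Thus $|\eta|\lesssim M$ for $t\ge1/2$ and $x\le3/4$.

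By (L2), applied to \eqref{eta}, we get $x^k|\nabla^k\eta|\lesssim M$ on $Q_{1/2}(1,o)$. Now let $\delta\to0$, and use $u_t=\psi'(w)w_t$ and $\Delta w=u_t-f$.
\end{proof}

\section{Mellin-Sobolev Spaces and Asymptotics Spaces}\label{sMS}

\subsection{Dyadic description}
Let $\rho_j=2^{-j}$. For $j\ge1$ put
$$A_j=\{\rho_j/2<x<2\rho_j\},\quad A_j'=\{\rho_j/4<x<4\rho_j\},\quad A_j''=\{\rho_j/8<x<8\rho_j\},$$
and for $j=0$ omit the upper bounds. With the metrics $\rho_j^{-2}g$ these sets have uniformly bounded geometry. The notation $\|\cdot\|_{\sigma,A_j}$ stands for the $H^\sigma_p$-norm \emph{in the rescaled metric}. The same convention applies to $C^k(A_j)$ and to the larger annuli. We fix a dyadic partition of unity $\chi_j\in C_c^\infty(A_j)$.

The space $\cH_p^{\sigma,\gamma}(\B)$ consists of the $u\in H^\sigma_{p,loc}(\B^\circ)$ for which $x^{d/2-\gamma}\omega u$ belongs to $H_p^\sigma(\R\times\partial\B)$ in the variables $(\log x,y)$. We abbreviate $\cM^\sigma_\beta=\cH_p^{\sigma,\beta+d/2}(\B)$. By the localization principle \cite[Section 2.4.7]{Tr},
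\begin{equation}\label{dyadic}
\|u\|^p_{\cM^\sigma_\beta}\asymp\sum_{j\ge0}\rho_j^{-\beta p}\|u\|^p_{\sigma,A_j},
\end{equation}
and $A_j$ may be replaced by $A_j''$. From now on $\kappa=s+2$, so that
$$X_0=\cM^{\kappa-2}_{\beta-2},\qquad X_1=\cM^\kappa_\beta+\omega\C .$$

The following are the usual Gagliardo--Nirenberg and composition estimates; see \cite[Chapter 5]{RuS} and \cite{BM}.

\begin{lemma}\label{moser}
Let $e$ be real and bounded on $A_j$, let $\Phi(z,\lambda)$ be smooth, and take all derivatives in the rescaled metric. With constants depending on $\|e\|_\infty$ and on finitely many derivatives of $\Phi$,
\begin{itemize}
\item[(a)] $\big\||\nabla^ie|^{M/i}\big\|_{0,A_j}\lesssim\|e\|_{M,A_j}$ for integers $1\le i\le M$;
\item[(b)] $\|\Phi(\cdot,e)-\Phi(\cdot,0)\|_{\kappa,A_j}\lesssim\|e\|_{\kappa,A_j}$ for $\kappa\ge0$;
\item[(c)] $\|\Phi(\cdot,e)\Delta e\|_{\kappa-2,A_j}\lesssim\|e\|_{\kappa,A_j}$ for $\kappa\ge2$.
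\end{itemize}
\end{lemma}

For $\kappa>2$, part (c) follows from (b), from the fractional Leibniz rule with the exponents $p\kappa/(\kappa-2)$ and $p\kappa/2$, and from $\|e\|_{H^{\tau\kappa}_{p/\tau}}\lesssim\|e\|_\infty^{1-\tau}\|e\|^\tau_{H^\kappa_p}$, $0<\tau<1$.

We regard $A_0'$ as a subset of a closed manifold. After dilation, we regard all the $A_j'$, $j\ge1$, as one subset of $S^1\times\partial\B$. Let $\Delta_*$ be the Laplacian of a fixed metric on the respective closed manifold.

\begin{lemma}\label{smooth}
Let $\kappa\ge0$ and $0<\theta\le1$. Let $e=e^0+e^1\in L^\infty(A_j')$ with
$\theta^{-2}\|e^0\|_{\kappa-2,A_j'}+\|e^1\|_{\kappa,A_j'}\le\nu$.
Then $e=\tilde e+(1-\theta^2\Delta_*)G$ on $A_j$, where, for $k\ge0$ and $\sigma\ge\kappa$,
$$\|\tilde e\|_{C^k(A_j)}\lesssim\theta^{-k}\|e\|_\infty,\qquad\|\tilde e\|_{\sigma,A_j}\lesssim\theta^{\kappa-\sigma}\nu,\qquad\|G\|_{0,A_j}\lesssim\theta^\kappa\nu .$$
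If $\kappa\ge2$, then also $\|e-\tilde e\|_{0,A_j}\lesssim\theta^\kappa\nu$.
\end{lemma}

\begin{proof}
Multiply $e$ by a cut-off function that is supported in $A_j'$ and equals $1$ on $A_j$. Let $\pi(\lambda)=(1-\exp(-\lambda))^L$ with an integer $L>\kappa$, and set
$$\tilde e=e-\pi(-\theta^2\Delta_*)e,\qquad G=(1-\theta^2\Delta_*)^{-1}\pi(-\theta^2\Delta_*)e .$$
The bounds on $\tilde e$ are the smoothing estimates of the heat semigroup. The bound on $G$ follows from the spectral multiplier theorem, because $\lambda^{-\kappa/2}\pi(\lambda)/(1+\lambda)$ and $\lambda^{1-\kappa/2}\pi(\lambda)/(1+\lambda)$ satisfy the Mikhlin conditions for $\kappa\ge0$. For $\kappa\ge2$ they do so without the denominator.
\end{proof}

\subsection{Asymptotics spaces}
Let $\beta\in(0,2)\setminus\{\mu_1,\mu_2,\dots\}$. The maximal domain of $\Delta$ in $X_0$ is the direct sum of $\cM^\kappa_\beta$ and a finite-dimensional space of asymptotics terms, which is independent of $s$; see \cite{GKM} and \cite[Theorem 1.1]{RS3}. The bounded terms are spanned by $\omega$ and by functions with leading parts $x^{\mu_j}e(y)$, $0<\mu_j<\beta$. Together with $\cM^\kappa_\beta$ they form the domain used in \cite{RS3}.

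Modulo $\cM^\kappa_\beta$ these terms can be chosen harmonic near the tip. For a straight cone they are so already. In general we use that the straight cone Laplacian is invertible from weight $\beta$ to weight $\beta-2$ on the infinite cone, by the Mellin transform. A Neumann series then gives a right inverse $\cM^{k-2}_{\beta-2}\to\cM^k_\beta$ of $\Delta$ on a small collar, for a fixed large $k$, and we correct each term with it. After the rescaling in Section \ref{sP} this collar contains $\{x\le16\}$.

We denote the resulting space of bounded harmonic functions by $\cE_\beta$. It has a real basis, and $\cE_\beta=\C$ for $\beta<\mu_1$. A bounded function $w$ with $\Delta w\in X_0$ belongs to the maximal domain and has no unbounded asymptotics term. Since the graph norm is equivalent to the norm of the direct sum,
\begin{equation}\label{ell}
\|w\|_{\cM^\kappa_\beta\oplus\omega\cE_\beta}\lesssim\|\Delta w\|_{X_0}+\|w\|_\infty .
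\end{equation}

\section{A Stability Estimate of Negative Order}\label{sS}

Fix $0<r\le1$ with $r^2\le T$. For $z\in\B$ regularize $\dist(z,\cdot)$ with a partition of unity at scale $r$, so that it becomes constant near the tip. Exponentiating a small multiple of the result, we obtain a fixed $\delta_0>0$ and smooth functions $\Psi_z$ with
\begin{equation}\label{Psi}
\Psi_z\asymp\exp(-\delta_0\dist(z,\cdot)/r),\qquad r|\nabla\Psi_z|+r^2|\Delta\Psi_z|\le\tfrac12\Psi_z .
\end{equation}
Put
$$\av F(z)=r^{-d}\int_\B\Psi_z|F| .$$
Then $\av1\lesssim1$, and $\av F(z)\lesssim\av F(z')$ whenever $\dist(z,z')\lesssim r$.

We call a real function $\tilde u$ on $[0,r^2]\times\B^\circ$, smooth in space and $C^1$ in time, an \emph{approximate solution at scale $r$} if
\begin{itemize}
\item[(i)] on $\{x<2r\}$, $\varphi(\tilde u)$ is harmonic and independent of $t$;
\item[(ii)] $|\tilde u|\lesssim1$, and $r^i|\nabla^i\tilde u|+r^{i+2}|\nabla^i\tilde u_t|\lesssim1$ on $\{x\ge r/2\}$ for each $i\ge0$.
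\end{itemize}
Its residual is $R=\tilde u_t-\Delta\varphi(\tilde u)-f(\tilde u,t)$. For a fixed integer $k\ge2$ define
$$R^*=r^2\ \text{ on }\{x<r/2\},\qquad R^*=\sup_{0\le t\le r^2}\sum_{i\le k+d}r^{i+2}|\nabla^iR|\ \text{ on }\{x\ge r/2\}.$$
By (i) and (ii), $r^2|R|\lesssim R^*\lesssim1$ everywhere.

\begin{proposition}\label{stab}
Let $u$ be the solution of Lemma \ref{exist} and $\tilde u$ an approximate solution at scale $r$. Put
$$Z=(1-r^2\Delta)^{-1}(u_0-\tilde u(0)),\qquad\fa=\av Z+\av{R^*}.$$
Then $\xi=u-\tilde u$ and $\zeta=\varphi(u)-\varphi(\tilde u)$ satisfy $|\xi|+|\zeta|\lesssim\fa$ on $[r^2/2,r^2]\times\B$, and
$$r^i\big(|\nabla^i\xi|+|\nabla^i\zeta|\big)\lesssim\fa\qquad\text{for }t=r^2,\ x\ge2r,\ i\le k .$$
\end{proposition}

\begin{proof}
We pass to the metric $r^{-2}g$ and the time $t/r^2\in[0,1]$. This multiplies $f$ and $R$ by $r^2$ and leaves $R^*$ and $\fa$ unchanged. Both $Z$ and $\Delta Z=Z-\xi(0)$ are $O(1)$. Let $Y=-Z+\int_0^t\zeta$. Integrating the equation for $\xi$ in time, we find
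\begin{equation}\label{Y}
\xi-\Delta Y=Z+\int_0^t\big(f(u,\cdot)-f(\tilde u,\cdot)-R\big),\qquad Y_t=\zeta,\qquad Y(0)=-Z .
\end{equation}
In particular $Y$, $Y_t$ and $\Delta Y$ are bounded, which justifies the integrations by parts below. In the first two steps we fix $z$ and write $\Psi=\Psi_z$.

\emph{Step 1: a quadratic estimate.} Multiply \eqref{Y} by $\Psi\zeta$. Since $\xi\zeta\asymp\xi^2$, \eqref{Psi} and Young's inequality give, for some $c>0$,
$$c\int\Psi\xi^2+\frac d{dt}\int\Psi|\nabla Y|^2\lesssim\int\Psi\big(|\nabla Y|^2+Z^2+(R^*)^2\big)+\int_0^t\!\!\int\Psi\xi^2 .$$
As $Z$, $\Delta Z$ and $R^*$ are $O(1)$, the data in this inequality are bounded by the first power of $\fa(z)$. Indeed, $Z^2+(R^*)^2\lesssim|Z|+R^*$, and
$$\int\Psi|\nabla Z|^2=-\int\Psi Z\Delta Z+\frac12\int Z^2\Delta\Psi\lesssim\int\Psi|Z| .$$
Gronwall's lemma yields
\begin{equation}\label{L2}
\int_0^1\!\!\int\Psi\xi^2\lesssim\fa(z).
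\end{equation}

\emph{Step 2: linearization at $\tilde u$.} Let $b=1/\varphi'(\tilde u)$ and $c=b\,\partial_uf(\tilde u,t)$. These functions are bounded and Lipschitz in $t$, uniformly on $\B$. By Taylor's formula,
$$\xi=bY_t+O(\xi^2),\qquad f(u,t)-f(\tilde u,t)=cY_t+O(\xi^2).$$
Insert this into \eqref{Y} and integrate $\int_0^tcY_t$ by parts. The result is
$$|(bY)_t-\Delta Y|\lesssim|Z|+R^*+|Y|+\xi^2+\int_0^t\big(|Y|+\xi^2\big).$$
We multiply by $\Psi\sgn Y$ and use Kato's inequality $\int\Psi\sgn(Y)\Delta Y\le\int|Y|\Delta\Psi$. In view of \eqref{L2}, Gronwall's lemma for $\int\Psi b|Y|$ gives
\begin{equation}\label{L1}
\sup_{0\le t\le1}\int\Psi|Y(t)|\lesssim\fa(z).
\end{equation}

\emph{Step 3: pointwise bounds.} For all $0<t\le1$ and $z\in\B^\circ$ we claim that
\begin{equation}\label{loc}
t\big(|\zeta_t|+|\Delta\zeta|\big)(t,z)\lesssim\fa(z)+\sup_{[t/2,t]\times B_1(z)}|\zeta| .
\end{equation}
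Suppose first that $x(z)<1$. On $\{x<2\}$ we have $\zeta=w-H$ with $H$ harmonic, and the rescaled forcing term is $O(r^2)=O(\fa(z))$ by the definition of $R^*$. If $x(z)<\sqrt t/4$, the claim is Lemma \ref{tip} on the cylinder $Q_{\sqrt t/2}(t,o)$. If $\sqrt t/4\le x(z)<1$, it follows from (L2) for $\zeta_t=\varphi'(u)(\Delta\zeta+f)$.

If $x(z)\ge1$, we apply (L2) at a scale comparable to $\sqrt t$ to
\begin{equation}\label{xi}
\xi_t=\Delta(a\xi)+\tilde c\,\xi-R,\qquad\zeta=a\xi .
\end{equation}
Here $a$ and $\tilde c$ are the means of $\varphi'$ and $\partial_uf$ between $\tilde u$ and $u$. They have the required bounds by \eqref{reg} and (ii). Moreover, the embedding $W^{d,1}\subset L^\infty$ shows that $|\nabla^iR|\lesssim\fa(z)$ near $z$ for $i\le k$. This proves \eqref{loc}.

Now let
$$S=\sup_{0<t\le1,\ z\in\B}t^{(d+2)/2}\,\frac{|\zeta(t,z)|}{\fa(z)} .$$
This is finite, because $\fa$ has a positive lower bound for fixed $r$. By \eqref{loc}, on $Q_{\sqrt t/2}(t,z)$ we have
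$$|\zeta|+t|\zeta_t-\Delta\zeta|\lesssim(1+S)\,t^{-(d+2)/2}\fa(z).$$
For $\eps<1/2$, (L1) bounds the oscillation of $\zeta$ on $Q_{\eps\sqrt t}(t,z)$ by a constant times $\eps^\alpha$ times the right hand side. By \eqref{L1}, the mean of $\zeta=Y_t$ over this cylinder is $O((\eps\sqrt t)^{-d-2}\fa(z))$. Hence
$$S\lesssim\eps^{-d-2}+\eps^\alpha(1+S),$$
and a small fixed $\eps$ gives $S\lesssim1$. This is the first assertion. The second follows from it by applying (L2) to \eqref{xi}.
\end{proof}

\section{Construction of Approximate Solutions}\label{sA}

We treat two cases at once.
\begin{itemize}
\item[(U)] $\kappa\ge0$, $\beta<\min\{\mu_1,2\}$, $\cE=\C$, and the unknown is $v=u$.
\item[(W)] $\kappa\ge2$, $\beta\in(0,2)\setminus\{\mu_1,\mu_2,\dots\}$, $\cE=\cE_\beta$, and the unknown is $v=w$.
\end{itemize}
In both cases we put $Y_1=\cM^\kappa_\beta+\omega\cE$, so that $Y_1=X_1$ in case (U). The equation takes the form $v_t=\cA(v)+F(v,t)$, where
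\begin{align*}
\cA(v)&=\Delta\varphi(v),&F(v,t)&=f(v,t)&&\text{in case (U)},\\
\cA(v)&=\Delta v/\psi'(v),&F(v,t)&=f(\psi(v),t)/\psi'(v)&&\text{in case (W)}.
\end{align*}
Note that $\cA(H)=0$ for real $H\in\cE$. Let $v_0=v(0)\in X_0$ and
$$K(t,v_0)=\inf\big\{\|v^0\|_{X_0}+t\|v^1\|_{Y_1}:v_0=v^0+v^1\big\}.$$

Fix $0<r\le1/16$ with $r^2\le T$. Choose a real decomposition $v_0=v^\flat+v^\sharp+\omega H$, $H\in\cE$, such that
$$E:=1+r^{-2}\|v^\flat\|_{X_0}+\|v^\sharp\|_{\cM^\kappa_\beta}+\|H\|_\cE\lesssim1+r^{-2}K(r^2,v_0).$$
Define $J$ by $4r\le\rho_J<8r$, and let $\chi^J=\sum_{j>J}\chi_j$. Then $\chi^J=1$ for $x\le\rho_J/2$ and $\chi^J=0$ for $x\ge\rho_J$. For $0\le j\le J$ put
$$\theta_j=r/\rho_j,\qquad\nu_j=\rho_j^2+\theta_j^{-2}\|v^\flat\|_{\kappa-2,A_j''}+\|v^\sharp\|_{\kappa,A_j''},$$
with $\|H\|_\cE$ added for $j=0$. Let $\nu_j^*$ be the largest $\nu_i$ with $|i-j|\le1$ and $0\le i\le J$. By \eqref{dyadic} and $\beta<2$,
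\begin{equation}\label{nu}
\sum_{j\le J}\big(\rho_j^{-\beta}\nu_j^*\big)^p\lesssim E^p .
\end{equation}
We shall measure errors with the weight $W_r=r^{-\kappa}(x+r)^{\kappa-\beta-d/p}$. It satisfies
\begin{equation}\label{W}
\|W_rG\|_{L^p(A_j)}\asymp\rho_j^{-\beta}\theta_j^{-\kappa}\|G\|_{0,A_j}\quad(j\le J),\qquad\|W_r\|_{L^p(\{x<\rho_J\})}\asymp r^{-\beta},
\end{equation}
where $L^p$ refers to the volume of $g$. We take $k\ge\max\{2,\kappa\}$ in the definition of $R^*$.

\begin{proposition}\label{approx}
There are functions $H_j\in\{0,H\}$, $0\le j\le J$, with $H_0=0$ and $\|H_j\|_{C^i(A_j')}\lesssim1$ for each $i$, and a function $V$ on $[0,r^2]\times\B^\circ$, with the following properties.
\begin{itemize}
\item[(a)] $\|V(t)-H_j\|_{\kappa,A_j}\lesssim\nu_j^*$ for $j\le J$, and $|V-H_J|\lesssim r^\beta E$ on $\{x<2\rho_J\}$.
\item[(b)] The function $\tilde u=V$ in case {\rm(U)}, or $\tilde u=\psi(V)$ in case {\rm(W)}, is an approximate solution at scale $r$, and $\|W_r\fa\|_{L^p}\lesssim E$.
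\end{itemize}
All constants are independent of $r$ and $E$.
\end{proposition}

\begin{proof}
\emph{Step 1: the initial value.} The function $H$ may be large, and we keep it only on annuli where it is bounded. Put $H_j=H$ if $j\ge1$ and $\nu_j\le1$, and $H_j=0$ otherwise. For $j\ge1$ the function $H=v_0-v^\flat-v^\sharp$ is harmonic on $A_j''$, so
$$\|H\|_{C^i(A_j')}\lesssim\|H\|_{-2,A_j''}\lesssim1+\nu_j .$$
Consequently, for $0\le j\le J$ and each $i$,
\begin{equation}\label{Hj}
\|H_j\|_{C^i(A_j')}\lesssim1,\qquad\|\omega H-H_j\|_{C^i(A_j')}\lesssim\nu_j .
\end{equation}
By the maximum principle, $|H_J|\lesssim1$ on all of $\{x<4\rho_J\}$.

Apply Lemma \ref{smooth} with $\theta=\theta_j$ and $\nu\asymp\nu_j$ to the bounded function
$$e_j=v_0-H_j=v^\flat+(v^\sharp+\omega H-H_j),$$
and call the resulting functions $\tilde e_j$ and $G_j$. Define
$$V^0=\chi^JH_J+\sum_{j\le J}\chi_j(H_j+\tilde e_j).$$
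By \eqref{Hj}, neighboring $H_i$ and $H_j$ differ on $A_i\cap A_j$ by $O(\nu_j^*)$, and also by $O(1)$, together with all rescaled derivatives. Hence, for $j\le J$, the function $e=V^0-H_j$ satisfies
\begin{equation}\label{e}
\|e\|_{C^i(A_j)}\lesssim\theta_j^{-i}\quad(i\ge0),\qquad\|e\|_{\sigma,A_j}\lesssim\theta_j^{\min\{\kappa-\sigma,0\}}\nu_j^*\quad(\sigma\ge0).
\end{equation}

\emph{Step 2: finitely many Picard iterations.} Let $\cN(v)=\cA(v)+(1-\chi^J)F(v,t)$ and
$$V^{n+1}(t)=V^0+\int_0^t\cN(V^n),\qquad D^n=V^n-V^{n-1}.$$
We take $V=V^L$ with a fixed integer $L>\kappa$. All iterates equal $H_J$ on $\{x\le\rho_J/2\}$, which contains $\{x<2r\}$.

Fix $j\le J$ and write $\theta=\theta_j$. We work on $A_j$ with the rescaled metric and the time $t/\rho_j^2\in[0,\theta^2]$, so that $F$ acquires the factor $\rho_j^2$. For an integer $M\ge2$ define two functions on $A_j$ by
$$N=1+\max_{1\le i\le M}|\nabla^ie|^{1/i},\qquad\vartheta=\min\Big\{1,\ \rho_j^2+\sum_{i=0}^M|\nabla^ie|\Big\}.$$
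By \eqref{e}, $\theta N\lesssim1$. We claim that, pointwise,
\begin{equation}\label{picard}
|\nabla^i\partial_tD^n|\lesssim\vartheta\,\theta^{2n-2}N^{i+2n}\qquad\text{for }n\ge1,\ i+2n\le M .
\end{equation}

For $n=1$ we have $\partial_tD^1=\cN(V^0)$, and the chain rule gives the bound $N^{i+2}$. At a point where $\vartheta<1$, the $M$-jets of $V^0$ and $H_j$ are bounded and differ by $O(\vartheta)$. Since $\cA(H_j)=0$ and $\rho_j^2\le\vartheta$, we get the bound $\vartheta$ there.

Suppose that \eqref{picard} holds up to $n$. Integrating in time and using $\theta N\lesssim1$, we find $|\nabla^iV^l|\lesssim N^i$ for $l\le n$ and $i\le M-2n$. Since $\partial_tD^{n+1}=\cN(V^n)-\cN(V^{n-1})$, it follows for $i+2n+2\le M$ that
$$|\nabla^i\partial_tD^{n+1}|\lesssim\sum_{l\le i+2}N^{i+2-l}|\nabla^lD^n|\lesssim\vartheta\,\theta^{2n}N^{i+2n+2}.$$
This proves \eqref{picard}. As $M$ is arbitrary, \eqref{e}, \eqref{picard} and the interior estimates for $H_J$ show that $\tilde u$ is an approximate solution at scale $r$.

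Distinguishing the points with $N\le2$ from the others, we obtain from Lemma \ref{moser}(a)
$$\|\vartheta N^M\|_{0,A_j}\lesssim\rho_j^2+\|e\|_{M,A_j}.$$
We take $M=i+2n$ in \eqref{picard} and use \eqref{e}. This gives
\begin{equation}\label{D}
\Big\|\sup_t|\nabla^i\partial_tD^n|\Big\|_{0,A_j}\lesssim\theta^{\min\{\kappa-i,\,2n\}-2}\,\nu_j^* .
\end{equation}
Hence $\|D^n(t)\|_{i,A_j}\lesssim\theta^{\kappa-i}\nu_j^*$ for all integers $i\ge\lfloor\kappa\rfloor$, and by interpolation $\|D^n(t)\|_{\kappa,A_j}\lesssim\nu_j^*$. With \eqref{e} this is the first part of (a). The second part follows by Sobolev embedding on $A_J$, since $\theta_J\asymp1$ and $\nu_J^*\lesssim r^\beta E$.

\emph{Step 3: the residual.} We return to the original variables. The quotient $W_r(z)/W_r(z')$ grows at most polynomially in $\dist(z,z')/r$. So \eqref{Psi} and Fubini's theorem give, for any function $G$,
\begin{equation}\label{avg}
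\big\|W_r\av{|G|^p}^{1/p}\big\|_{L^p}\lesssim\|W_rG\|_{L^p}.
\end{equation}
By construction,
$$V_t-\cA(V)-F(V,t)=-\partial_tD^{L+1}-\chi^JF(V,t).$$
The residual $R$ is this function in case (U), and $\psi'(V)$ times this function in case (W). The last term contributes $O(r^2)$ to $R^*$, and only for $x<\rho_J$. By \eqref{D}, $\|R^*\|_{0,A_j}\lesssim\theta_j^\kappa\nu_j^*$ for $j\le J$, while $R^*\lesssim r^2$ on $\{x\le\rho_J/2\}$. Thus $\|W_rR^*\|_{L^p}\lesssim E$ by \eqref{nu} and \eqref{W}. H\"older's inequality and \eqref{avg} yield $\|W_r\av{R^*}\|_{L^p}\lesssim E$.

\emph{Step 4: the initial error.} Fix $z$ and let $\eta=(1-r^2\Delta)^{-1}(\Psi_z\sgn Z)$. Since $(1-r^2\Delta)(2\Psi_z)\ge\Psi_z$, the maximum principle gives $|\eta|+r^2|\Delta\eta|\lesssim\Psi_z$. Moreover,
$$\av Z(z)=r^{-d}\int(u_0-\tilde u(0))\,\eta,\qquad v_0-V^0=\sum_{j\le J}\chi_j(e_j-\tilde e_j)+\chi^J(v_0-H_J).$$
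In case (U) we have $u_0-\tilde u(0)=v_0-V^0$, and we put $G=\sum_{j\le J}1_{A_j}|G_j|$. In case (W) we have $|u_0-\tilde u(0)|\lesssim|v_0-V^0|$, and we put $G=\sum_{j\le J}1_{A_j}|e_j-\tilde e_j|$. In both cases $\|W_rG\|_{L^p}\lesssim E$ by Lemma \ref{smooth}. We claim that
\begin{equation}\label{Z}
\av Z(z)\lesssim\av{G^p}(z)^{1/p}+\Psi_z(o)\,r^\beta E .
\end{equation}

Consider first the sum over $j\le J$. In case (W), H\"older's inequality bounds its contribution by the first term. In case (U) we integrate by parts and obtain the bound
$$r^{-d}\int_{x\ge2r}G\,\hat\eta,\qquad\hat\eta=|\eta|+r|\nabla\eta|+r^2|\nabla^2\eta| .$$
The interior $W^{2,p'}$-estimates at scale $r$, with $p'=p/(p-1)$, give $\int_{x\ge2r}\Psi_z^{1-p'}\hat\eta^{p'}\lesssim r^d$. So H\"older's inequality again leads to the first term.

The contribution of the bounded function $\chi^J(v_0-H_J)$ is $O(\Psi_z(o))$. This suffices if $\beta\le0$ or $\nu_J>1$, because then $r^\beta E\gtrsim1$. Otherwise $\beta>0$ and $v_0-H_J=v^\flat+v^\sharp$ on $\{x<\rho_J\}$. For $j>J$ we then have
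$$\|v^\flat+v^\sharp\|_{\kappa-2,A_j}\lesssim\rho_j^{\beta-2}r^2E .$$
The rescaled $W^{2,p'}$-norm of $\chi_j\eta$ is $O(\Psi_z(o))$, since $\rho_j\lesssim r$. We use $\kappa-2\ge-2$ and duality in case (U), and $\kappa-2\ge0$ in case (W). As $d+\beta-2>0$, the contribution is at most a constant times
$$\Psi_z(o)\,r^{2-d}E\sum_{j>J}\rho_j^{d+\beta-2}\lesssim\Psi_z(o)\,r^\beta E .$$
This proves \eqref{Z}. The function $z\mapsto W_r(z)\Psi_z(o)$ has $L^p$-norm $O(r^{-\beta})$. Hence \eqref{avg} gives $\|W_r\av Z\|_{L^p}\lesssim E$, which completes the proof of (b).
\end{proof}

\section{Maximal Regularity for the Porous Medium Equation}\label{sM}

We can now prove \eqref{Kintro} and its counterpart in spaces with asymptotics.

\begin{theorem}\label{K}
In the cases {\rm(U)} and {\rm(W)}, let $c_0\le u_0\le c_1$ and $v_0\in X_0$. Then
$$\|v(t)\|_{Y_1}+\|v_t(t)\|_{X_0}\lesssim1+t^{-1}K(t,v_0),\qquad0<t\le T,$$
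with an additional summand $|\log t|$ on the right if $\beta=0$.
\end{theorem}

\begin{proof}
If $\beta>0$, then
\begin{equation}\label{red}
\|v(t)\|_{Y_1}\lesssim1+\|\Delta w(t)\|_{X_0}.
\end{equation}
In case (W) this is \eqref{ell}. In case (U), \eqref{ell} bounds $w-\omega w(o)$ in $\cM^\kappa_\beta$, and Lemma \ref{moser}(b), applied on each $A_j$, transfers the bound to $u=\psi(w)$.

When $t$ is bounded away from zero, Lemma \ref{tip} with $H=0$ and \eqref{reg} bound all the functions $x^i\nabla^i\Delta w$ and $x^i\nabla^iv_t$. By \eqref{red}, used with a small positive weight if $\beta\le0$, the left hand side in the theorem is then $O(1)$. So let $t=r^2$ with $r\le1/16$, and use the notation of Section \ref{sA}.

\emph{The annuli with $j\le J$.} Proposition \ref{stab} and interpolation between the orders $0$ and $k$ give $\|v(t)-V(t)\|_{\kappa,A_j}\lesssim\theta_j^{-\kappa}\|\fa\|_{0,A_j}$. By Proposition \ref{approx}, \eqref{nu} and \eqref{W},
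\begin{equation}\label{outer}
\|v(t)-H_j\|_{\kappa,A_j}\lesssim\tilde\nu_j:=\nu_j^*+\theta_j^{-\kappa}\|\fa\|_{0,A_j},\qquad\sum_{j\le J}(\rho_j^{-\beta}\tilde\nu_j)^p\lesssim E^p .
\end{equation}
Put $\tilde H_j=\varphi(H_j)$ in case (U) and $\tilde H_j=H_j$ in case (W). This function is harmonic, so $\Delta w=\Delta(w-\tilde H_j)$. Lemma \ref{moser}(b),(c) and the equation therefore imply
$$\rho_j^2\big(\|\Delta w(t)\|_{\kappa-2,A_j}+\|v_t(t)\|_{\kappa-2,A_j}\big)\lesssim\tilde\nu_j .$$
For the forcing term we have used $\rho_j^2\le\tilde\nu_j$.

\emph{The annuli with $j>J$.} On $\{x<2\rho_J\}$ the function $\fa$ is comparable to $\fa(o)$. So $\fa\lesssim r^\beta E$ there, by \eqref{W} and Proposition \ref{approx}(b). Propositions \ref{stab} and \ref{approx}(a) give
$$|w-\tilde H_J|\lesssim r^\beta E\qquad\text{on }[r^2/2,r^2]\times\{x<2\rho_J\}.$$
Note also that $r^2\le r^\beta E$. We apply Lemma \ref{tip} with $\ell=r/2$ for $x<r/4$, and (L2) to $w-\tilde H_J$ for $r/4\le x\le\rho_J$. At time $t$ this yields
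$$x^i\big(|\nabla^i\Delta w|+|\nabla^iv_t|\big)\lesssim r^{\beta-2}E\qquad\text{for }x\le\rho_J,\ i\ge0 .$$

Since $\sum_{j>J}\rho_j^{(2-\beta)p}\lesssim r^{(2-\beta)p}$, the two ranges of $j$ combine in \eqref{dyadic} to
$$\|\Delta w(t)\|_{X_0}+\|v_t(t)\|_{X_0}\lesssim E .$$
For $\beta>0$ the theorem follows from \eqref{red}. For $\beta\le0$ we are in case (U). Then $\|u(t)-u(t,o)\|_{\kappa,A_j}$ is $O(1+\tilde\nu_j)$ for $j\le J$ by \eqref{outer}, and $O((\rho_j/r)^\alpha)$ for $j>J$ by \eqref{reg}. Summation gives $\|u(t)\|_{X_1}\lesssim E$ if $\beta<0$, and $\|u(t)\|_{X_1}\lesssim E+J^{1/p}$ if $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{Bthm}]
Existence and uniqueness were shown in Lemma \ref{exist}. Suppose first that we are in case (U) or (W). By the definition of the real interpolation space,
$$\|v_0\|_{(Y_1,X_0)_{1/q,q}}\asymp\|t^{-1}K(t,v_0)\|_{L^q(0,\infty)} .$$
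Also $1\lesssim\|v_0\|_{X_0}$, because $u_0\ge c_0$. The functions $v$ and $v_t$ are weakly continuous on $(0,T]$ with values in the separable spaces $Y_1$ and $X_0$, hence measurable. Taking $L^q(0,T)$-norms in Theorem \ref{K} gives the asserted regularity and the linear estimate.

Next let $s<-2$ and $\beta<2/q$. It suffices to bound $u$ by a constant in the stronger norms belonging to $s=-2$. Choose $\beta_1\in(\max\{\beta,0\},2/q)$. For $r\le1$,
$$r^{-2}\|1_{\{x<r\}}u_0\|_{\cM^{-2}_{\beta-2}}+\|1_{\{x\ge r\}}u_0\|_{\cM^0_\beta}\lesssim r^{-\beta_1}.$$
Thus, for $s=-2$ and $t\le1$, we have $t^{-1}K(t,u_0)\lesssim t^{-\beta_1/2}$. This function belongs to $L^q(0,1)$, and Theorem \ref{K} applies.

Finally let $v_0^n\to v_0$ in the trace space, with $c_0\le u_0^n\le c_1$. Then $u_0^n\to u_0$ in distributions; in case (W) this uses $s\ge0$. By \eqref{reg} and uniqueness, $v^n(t)\to v(t)$ and $v_t^n(t)\to v_t(t)$ in $C^\infty(\B^\circ)$ for each $t>0$. As seen at the beginning of the proof of Theorem \ref{K}, for fixed $t$ these sequences are bounded in the spaces with slightly larger $\kappa$ and $\beta$. By compactness they converge in $Y_1$ and $X_0$, respectively. The majorants $t^{-1}K(t,v_0^n)$ converge in $L^q$, and for $s<-2$ we have a fixed majorant. Dominated convergence completes the proof.
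\end{proof}

\section{Necessity of the Assumptions}\label{sN}

In this section the cone is straight, $f=0$ and $m\ne1$. Theorem \ref{N} follows from the next two propositions.

\begin{proposition}\label{weight}
Let $\mu_1\le\beta<2$. There is a $u_0\in X_1$ with $1/2\le u_0\le2$ such that $u(t)\notin X_1$ for all small $t>0$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_1$, and let $e$ be a real $L^2$-normalized eigenfunction for $\lambda_1$. With $c=m(4\mu+2d)$, the function $P=(x^2+ct)x^\mu e(y)$ solves $P_t=m\Delta P$. Take $u_0^m=1+\delta\omega x^{\mu+2}e$ with a small $\delta>0$.

Let $\mathcal L=\partial_t-\varphi'(u)\Delta$ and $\varrho=(x^2+Ct)^{1/2}$. For $k\in\{\mu+2,2\mu+4\}$ and large $C$ we have $\mathcal L\varrho^k\ge\varrho^{k-2}$. Since $\mathcal Lw=0$, the maximum principle gives $|w-1|\lesssim\varrho^{\mu+2}$. Hence $|\varphi'(u)-m|\lesssim\varrho^{\mu+2}$ and $|\mathcal L(\omega P)|\lesssim\varrho^{2\mu+2}$. A second application of the maximum principle gives
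\begin{equation}\label{P}
|w-1-\delta\omega P|\lesssim\varrho^{2\mu+4}.
\end{equation}

Let $t=r^2$. By Lemma \ref{tip} with $H=1$, we have $|\Delta w(t)|\lesssim r^\mu$ for $x<r/4$. So the bounded function $\bar w(x)=\int_{\partial\B}w(t,x,y)e(y)\,dy$ satisfies
$$\bar w''+(d-1)x^{-1}\bar w'+\lambda_1x^{-2}\bar w=O(r^\mu).$$
As $\mu<2$, variation of constants gives $\bar w=c(t)x^\mu+O(r^\mu x^2)$. If $c(t)=0$, then \eqref{P} at $x=\eps r$ implies $\eps^\mu\lesssim\eps^2+r^{\mu+2}$. This is false for a small fixed $\eps$ and all small $r$. Thus $c(t)\neq0$ for small $t$.

By \eqref{ell}, $w(t)-w(t,o)=O(x^{3\mu/4})$. Taylor's formula for $u=\psi(w)$ now gives
$$\int_{\partial\B}u(t,x,y)e(y)\,dy=\psi'(w(t,o))\,c(t)\,x^\mu+o(x^\mu).$$
For an element of $X_1$, the smooth averages of the left hand side over $A_j$ would be $o(\rho_j^\beta)$ by \eqref{dyadic}. Hence $u(t)\notin X_1$.
\end{proof}

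The obstruction below $s=-2$ is that a fast oscillation of $u$ is small in negative norms, but changes the local mean of $u^m$ by an amount of order one.

\begin{proposition}\label{order}
Let $s<-2$ and $2/q\le\beta<2$. There is a $u_0\in X_{1/q,q}$ with $1/2\le u_0\le3/2$ such that $u_t\notin L^q(0,T;X_0)$ for every $T>0$.
\end{proposition}

\begin{proof}
Let $\ell_k=16^{-k}$, $\theta_k^2=\ell_k^{\beta q-2}/k\le1/k$ and $\eps_k=\theta_k\ell_k$ for $k\ge1$. Fix $0\ne b\in C_c^\infty((1,2))$ with $0\le b\le1/2$, and put
$$u_0=1+\sum_kg_k,\qquad g_k=b(x/\ell_k)\sin(x/\eps_k).$$
By \eqref{dyadic}, $\eps_k^{-2}\|g_k\|_{X_0}+\|g_k\|_{X_1}\lesssim\ell_k^{-\beta}\theta_k^{-\kappa}$. Since $\eps_{k+1}\le\eps_k/16$ and $\kappa<0$, the $J$-method gives
$$\|u_0-1\|^q_{X_{1/q,q}}\lesssim\sum_k\eps_k^2\ell_k^{-\beta q}\theta_k^{-\kappa q}=\sum_kk^{-1}\theta_k^{|\kappa|q}<\infty .$$

Test the equation with $u-u_0$ times the square of a cut-off function supported in $\{\ell_k/4<x<8\ell_k\}$. On this set $|\nabla u_0|\lesssim\eps_k^{-1}$, and we obtain
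\begin{equation}\label{close}
\ell_k^{-d}\int_{\ell_k/2<x<4\ell_k}|u(t)-u_0|^2\lesssim t/\eps_k^2 .
\end{equation}
Choose $0\le\chi\in C_c^\infty((1/2,4))$ with $\chi(x)=x^2$ on $[1,2]$, so that $\Delta\chi=2d$ there. Then
$$\ell_k^{2-d}\int u_t\,\chi(x/\ell_k)=\ell_k^{-d}\int(u^m-1)\,(\Delta\chi)(x/\ell_k).$$
At $t=0$ the right hand side converges, as $k\to\infty$, to a positive multiple of
$$\int_1^2\!\!\int_0^{2\pi}\big((1+b(x)\sin\tau)^m-1\big)\,d\tau\,x^{d-1}dx .$$
This is nonzero, by the strict convexity or concavity of $\lambda^m$. By \eqref{close} there is a $c>0$ such that the right hand side stays away from zero for $t\le c\eps_k^2$ and large $k$. For these $t$ we get $\|u_t(t)\|_{X_0}\gtrsim\ell_k^{-\beta}$. Hence
$$\int_{c\eps_{k+1}^2}^{c\eps_k^2}\|u_t\|^q_{X_0}\,dt\gtrsim\eps_k^2\ell_k^{-\beta q}=\frac1k,$$
and the sum over $k$ diverges.
\end{proof}

\begin{remark}\label{rW}
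Theorem \ref{Bthm} fails if $s<0$ and $0<\beta<2/q$. Take $u_0^m=1+\sum g_k$ as above, now with $\theta_k^{2q-2}=\ell_k^{2-\beta q}$. The $q$-th power of the trace norm of $\sum g_k$ is $O(\sum\theta_k^{|s|q})$, which is finite. The estimate \eqref{close} still holds, and it passes to $w$. Pairing $\partial_xw$ with $b(x/\ell_k)\cos(x/\eps_k)$ therefore shows that $\int|\nabla w|^2\chi(x/\ell_k)\gtrsim\ell_k^d\eps_k^{-2}$ for $t\le c\eps_k^2$. With $B'(w)=mw^{1-1/m}$ we have
$$w_t=\Delta B(w)-(m-1)w^{-1/m}|\nabla w|^2 .$$
Testing with $\chi(x/\ell_k)$ gives $\|w_t\|_{X_0}\gtrsim\ell_k^{-\beta}\theta_k^{-2}$ for these $t$ and large $k$. Each interval $(c\eps_{k+1}^2,c\eps_k^2)$ thus contributes a fixed positive amount to $\int\|w_t\|^q_{X_0}dt$.
\end{remark}

It remains to discuss the two bounds on the initial value.

\begin{proposition}\label{bounds}
Let $0<\beta<\min\{\mu_1,2\}$, and assume one of the following:
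\begin{itemize}
\item[(a)] $\beta>2/q$ and $s+2-2/q>d/p$, as is the case under \eqref{old};
\item[(b)] $\beta<2/q$ and $s\ge-2$.
\end{itemize}
There is a $u_0\in X_{1/q,q}$, smooth and positive on $\B^\circ$, for which no solution $u\ge0$ with $u^m\in L^1_{loc}$ satisfies \eqref{MR} for any $T>0$. At the tip, $u_0$ tends to $0$ in case {\rm(a)} and to $\infty$ in case {\rm(b)}.
\end{proposition}

\begin{proof}
Let $\beta_0=\beta-2/q$. Choose first a small $\theta\neq0$ with the sign of $\beta_0(m-1)$, and then $\delta>0$ much smaller than $|\theta|$. Put $A=\beta_0+\delta$; we may assume that $x^{Am}$ is not harmonic. Let $u_0=x^A$ near the tip. Splitting $u_0$ smoothly at $x=\sqrt t$ gives $t^{-1}K(t,u_0)\lesssim t^{(A-\beta)/2}$ for $t\le1$, so $u_0\in X_{1/q,q}$.

Suppose that $u$ is a solution as in the statement. On $\Omega=\{1<x<2\}$ consider $U(t)=\eps^{-A}u(t,\eps x,y)$ as $\eps\to0$. It solves $U_t=\eps^{A(m-1)-2}\Delta U^m$ with $U(0)=x^A$. Let $\tau=\eps^{2-\theta}$. By \eqref{MR} there is a $t_\eps<\tau$ at which the equation holds and $\|u\|_{X_1}+\|u_t\|_{X_0}\lesssim\tau^{-1/q}$. With norms taken in $H_p^\sigma(\Omega)$, this and H\"older's inequality in time give
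\begin{gather}
\inf_{c\in\R}\|U(t_\eps)-c\|_0\lesssim\eps^{\theta/q-\delta},\qquad\|\Delta U(t_\eps)^m\|_{-2}\lesssim\eps^{\beta_0-Am+\theta/q},\label{n1}\\
\sup_{t\le\tau}\|U(t)-x^A\|_{-2}\lesssim\eps^{-\theta(1-1/q)-\delta}.\label{n2}
\end{gather}
In case (a) we also use that $u$ is bounded in $X_{1/q,q}$, and that this space embeds into $\cM^{\kappa-2/q-\delta}_{\beta_0-\delta}+\C$ by \cite[Lemma 5.2]{RS1}. For some $\sigma>d/p$ independent of $\delta$ we obtain
\begin{equation}\label{n3}
\sup_{t\le\tau}\,\inf_{c\in\R}\|U(t)-c\|_\sigma\lesssim\eps^{-2\delta}.
\end{equation}

Let $\theta>0$. In case (a), \eqref{n2} and \eqref{n3} give $U\lesssim\eps^{-\theta}$ for $t\le\tau$. In case (b) we have $m<1$, and we use the argument of Herrero and Pierre \cite{HP}. For $0\le\chi\in C_c^\infty(\Omega)$ and $k\ge2/(1-m)$, the mass $M=\int U\chi^k$ satisfies $|M'|\lesssim\eps^{A(m-1)-2}M^m$, so it stays bounded on $[0,\tau]$. In both cases $\eps^{A(m-1)-2}\int_0^\tau U^m\,dt\to0$ in $L^1_{loc}(\Omega)$. By the equation, $U(t_\eps)\to x^A$ in distributions. This contradicts the first estimate in \eqref{n1}.

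Let $\theta<0$. By \eqref{n1} and \eqref{n2}, $\Delta U(t_\eps)^m\to0$ and $U(t_\eps)\to x^A$ in $H_p^{-2}$. In case (a), interpolation between \eqref{n2} and \eqref{n3} shows that $U(t_\eps)\to x^A$ uniformly. In case (b) we have $m>1$, and locally $U(t_\eps)^m=H_\eps+o(1)$ in $L^p$ with $H_\eps$ harmonic. The negative part of $H_\eps$ is subharmonic and tends to zero in $L^p$, hence locally uniformly. Since $U(t_\eps)\ge0$ is bounded in $L^1_{loc}$, Harnack's inequality shows that $H_\eps$ is locally bounded. Along a subsequence, $H_\eps$ converges to a harmonic function $H\ge0$, and $U(t_\eps)\to H^{1/m}$ in $L^1_{loc}$. In both cases $x^{Am}$ is harmonic, contrary to the choice of $A$.
\end{proof}

\end{document}
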